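\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the $N^{2L}$ Law for Blind Beamforming with Multiple Intelligent Reflecting Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu \emph{et al.} showed that $L$ intelligent reflecting surfaces (IRSs) of $N$ elements each can be configured from received power measurements alone so that the signal-to-noise ratio (SNR) grows as $\Theta(N^{2L})$. Their proof imports a concentration bound to show that every element is set correctly, and then tracks auxiliary phases by induction. This paper gives a self-contained proof from two elementary facts. First, each IRS lowers a normalized power by at most a squared sine plus twice its average phase error. Second, a variance computation bounds the mean of that error. The losses add, so no concentration inequality and no union bound over the elements is needed. The proof allows a weaker channel condition and lowers the number of samples per IRS to $\omega(N^2L)$. We also state two regularity conditions that the original proof uses tacitly, and show that the theorem is false if they are omitted.
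\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} intelligent reflecting surface (IRS) is an array of reflecting elements (REs) with tunable phase shifts. With $L$ surfaces of $N$ REs each, there are $N^L$ paths that visit every surface, and adding them in phase raises the signal-to-noise ratio (SNR) by a factor of order $N^{2L}$. This scaling was obtained in \cite{Han} for two surfaces and in \cite{Mei} for longer chains, with known channels and with the shorter paths neglected.

Blind beamforming works without channel knowledge. Following RFocus \cite{RFocus}, the conditional sample mean (CSM) method of Ren \emph{et al.} \cite{Ren} tries random configurations of one IRS and gives each RE the phase shift with the highest average received power. Xu \emph{et al.} \cite[Theorem 2]{Xu} showed that running CSM on the surfaces in turn attains the $\Theta(N^{2L})$ boost, even when the shorter paths are present.

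The proof in \cite{Xu} is the only one we know of, and it has three parts. A tail bound from \cite[Appendix B]{Ren}, with a union bound, shows that all $NL$ decisions agree with the rounded continuous solution. An induction then compares each decision with a second, approximate continuous solution. Finally, the resulting angle errors are accumulated along each path.

Later analyses of CSM that are close to ours concern a single IRS. The work \cite{Adaptive} uses Chebyshev's inequality together with the gap between the two best phase shifts, and observes that CSM fails when the direct channel vanishes. The work \cite{Bandit} views CSM as a bandit algorithm and bounds its regret by Hoeffding's inequality.

Our proof does not require any individual decision to be correct. The contributions are as follows.
\begin{enumerate}
\item We replace the auxiliary phases and their induction by one telescoping inequality, \eqref{eq:step} below. It holds for arbitrary phase shifts and is linear in their errors, so its expectation can be taken directly.
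\item We bound the mean error of one RE using only the variance of the received power. This replaces the imported tail bound.
\item We obtain an explicit inequality for every $N$, $L$ and sample size. It gives the theorem of \cite{Xu} with fewer samples and a weaker channel condition.
\end{enumerate}

We keep three ideas from \cite{Xu}: each stage is a single-IRS problem, a small relative perturbation turns a complex number by a small angle, and a sum is bounded below by its projection onto the direct channel. Bounding the regret of the empirically best choice by the estimation errors is standard in the bandit literature \cite{Bubeck}, and is also done in \cite{Bandit}. No result of these papers is used in the proof.

One point about the statement should be made at the outset. As printed, the theorem of \cite{Xu} omits two regularity conditions on which its proof relies, and without them it is false. We state them as A1 and A2.

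Section \ref{sec:model} gives the model. Section \ref{sec:single} treats one IRS. Section \ref{sec:general} proves the theorem and relates A1 and A2 to \cite{Xu}. Section \ref{sec:conclusion} concludes.

We write $[a:b]=\{a,\ldots,b\}$ and $x^+=\max\{x,0\}$. The angle between two nonzero complex numbers is taken in $[0,\pi]$. Asymptotic notation refers to $N\to\infty$, and $f=\omega(g)$ means $f/g\to\infty$.

\section{System Model}\label{sec:model}

There are $L\ge2$ IRSs. RE $n\in[1:N]$ of IRS $\ell$ has a phase shift $\theta_{\ell,n}$ in the set $\Phi_{K_\ell}$ of multiples of $2\pi/K_\ell$ modulo $2\pi$. A path is a tuple $\mathbf n=(n_1,\ldots,n_L)\in[0:N]^L$, where $n_\ell=0$ means that IRS $\ell$ is skipped. Its channel is $h_{\mathbf n}\in\mathbb C$. With $\theta_{\ell,0}=0$, the received signal is
\begin{equation}
Y=gX+Z,\qquad g=\sum_{\mathbf n}h_{\mathbf n}\,e^{j\sum_{\ell}\theta_{\ell,n_\ell}}.
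\end{equation}
The symbol $X$ has $\E|X|^2=P$ and a finite fourth moment, and $Z\sim\mathcal{CN}(0,\sigma^2)$. They are independent of each other and of the phase shifts, and are drawn afresh for each sample. With the direct channel $h_0=h_{0,\ldots,0}\ne0$, the SNR boost is
\[
\mathrm{SNR}/\mathrm{SNR}_0=|g|^2/|h_0|^2 .
\]

A path is \emph{short} if it skips at least one IRS. Let $\mathcal A^{(\ell)}_m$ be the set of short paths with $n_\ell=m$, and put
\begin{equation}
R=\sum_{\mathbf n\text{ short}}|h_{\mathbf n}|,\qquad
R_L=\sum_{m=1}^N\sum_{\mathbf n\in\mathcal A^{(L)}_m}|h_{\mathbf n}|.
\end{equation}

The sequential CSM algorithm of \cite{Xu} starts with all phase shifts at zero and runs stages $\ell=1,\ldots,L$. Stage $\ell$ holds the other IRSs fixed and proceeds as follows.
\begin{enumerate}
\item Draw $T$ independent uniform configurations of IRS $\ell$, and measure $|Y|^2$ for each.
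\item For each RE $m$, group the samples by the value of $\theta_{\ell,m}$. Set this RE to the value $\theta'_{\ell,m}$ whose group has the largest mean power, skipping empty groups.
\end{enumerate}
We write $g'$ for the value of $g$ after the last stage.

\section{Single-IRS Case}\label{sec:single}

During one stage, the channel has the form
\begin{equation}\label{eq:single}
g=d+\sum_{m=1}^N b_m e^{j\theta_m},\qquad \theta_m\in\Phi_K .
\end{equation}
Let $V$ be the variance of $|Y|^2$ in one sample, and let $\psi=\pi/K$. If $db_m\neq0$, let $\beta_m$ be the angle between $b_me^{j\theta'_m}$ and $d$. The best choice in $\Phi_K$ makes this angle at most $\psi$, so we measure the decision by its \emph{excess angle}
\[
e_m=(\beta_m-\psi)^+ .
\]

\begin{lemma}\label{lem:csm}
If $K\ge3$ and $db_m\ne0$, the CSM decision satisfies
\begin{equation}
\E[e_m]\le\frac{2K^2}{P|db_m|}\sqrt{\frac VT}.
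\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $B=P|db_m|$. Given $\theta_m=\varphi$, the power $|Y|^2$ has mean
\[
\mu(\varphi)=\mu_0+2P\,\mathrm{Re}(\bar d\,b_me^{j\varphi}),
\]
where $\mu_0$ does not depend on $\varphi$. Call its conditional variance $V_\varphi$. The law of total variance gives $\sum_\varphi V_\varphi\le KV$ and $V\ge\mathrm{Var}\,\mu(\theta_m)=2B^2$.

The size $T_\varphi$ of group $\varphi$ is binomial with parameters $T$ and $1/K$, so $\E[1/(T_\varphi+1)]\le K/T$. Let $\mathcal F$ be the event that all $K$ groups are nonempty. Then $\Prob(\mathcal F^c)\le\min\{1,K^2/T\}\le K/\sqrt T$.

On $\mathcal F$, let $\eta_\varphi$ be the sample mean of group $\varphi$ minus $\mu(\varphi)$. Given the grouping, $\eta_\varphi$ has second moment $V_\varphi/T_\varphi\le2V_\varphi/(T_\varphi+1)$. Hence
\begin{equation}\label{eq:eta}
\E\Big[\mathbf 1_{\mathcal F}\sum_\varphi\eta_\varphi^2\Big]\le\frac{2K^2V}{T}.
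\end{equation}
Since $\theta'_m$ maximizes $\mu(\varphi)+\eta_\varphi$, on $\mathcal F$ we have
\begin{equation}\label{eq:regret}
2B(\cos\psi-\cos\beta_m)\le\max_\varphi\mu(\varphi)-\mu(\theta'_m)\le\Big(2\sum_\varphi\eta_\varphi^2\Big)^{1/2}.
\end{equation}
If $\beta_m>\psi$, concavity of the sine on $[0,\pi]$ gives
\begin{equation}\label{eq:sine}
\cos\psi-\cos\beta_m=\int_\psi^{\beta_m}\!\sin t\,dt\ge\frac{e_m\sin\psi}{2}\ge\frac{e_m}{K}.
\end{equation}
Combine \eqref{eq:eta}--\eqref{eq:sine} by the Cauchy--Schwarz inequality, and use $e_m\le\pi$ outside $\mathcal F$. This gives
\[
\E[e_m]\le\frac{K^2}{B}\sqrt{\frac VT}+\frac{\pi K}{\sqrt T}.
\]
The first term is the larger, because $K\sqrt V/B\ge3\sqrt2>\pi$.
\end{IEEEproof}

\section{General $L$-IRS Case}\label{sec:general}

\subsection{Conditions and Main Theorem}

Put $\psi_\ell=\pi/K_\ell$. The conditions of \cite{Xu} are the following.
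\begin{itemize}
\item[D1.] There are nonzero numbers $u^{(\ell)}_n$ such that $h_{\mathbf n}=\prod_{\ell}u^{(\ell)}_{n_\ell}$ for every path that is not short. We write
\[
U_\ell=N\delta_\ell=\sum_{n=1}^N|u^{(\ell)}_n|,\qquad U=\prod_{\ell=1}^LU_\ell .
\]
\item[D2.] $K_L\ge3$ and $\sum_{\ell<L}1/K_\ell<1/2$. In particular, every $K_\ell\ge3$.
\item[D3.] There is a constant $\gamma\ge0$ with $\sum_{\ell<L}(\gamma+\psi_\ell)<\pi/2$ such that, for all $\ell<L$ and $m\in[1:N]$,
\begin{equation}\label{eq:D3}
\sum_{\mathbf n\in\mathcal A^{(\ell)}_m}\!|h_{\mathbf n}|\le\sin\gamma\cdot|u^{(\ell)}_m|\prod_{i<\ell}U_i\prod_{i>\ell}\Big|\sum_{n=1}^Nu^{(i)}_n\Big|.
\end{equation}
\end{itemize}
In \cite{Xu}, each $U_i$ in \eqref{eq:D3} is also multiplied by a cosine in $(0,1]$, so the condition there implies ours. The constants $\gamma$ and $K_\ell$ may depend on $L$.

Let $d_\ell$, $b_{\ell,m}$, $V_\ell$ and $e_{\ell,m}$ be the quantities of Section \ref{sec:single} at stage $\ell$. The first three are determined by the earlier stages. With the weights $p_{\ell,m}=|u^{(\ell)}_m|/U_\ell$, which sum to one over $m$, define
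\begin{equation}\label{eq:tau}
\tau_\ell=K_\ell^5\,V_\ell\bigg(\sum_{m=1}^N\frac{p_{\ell,m}}{P|d_\ell b_{\ell,m}|}\bigg)^{2},
\end{equation}
and set $\tau_\ell=\infty$ if a denominator vanishes. This number compares the fluctuation of the measured power with the effect of one RE. The two regularity conditions are as follows.
\begin{itemize}
\item[A1.] $R=O(U)$ and $R_L=o(U)$.
\item[A2.] For some constant $C$, we have $\max_\ell\tau_\ell\le CN^2$ with probability $1-o(1)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume D1--D3, and put
\begin{equation}
c=\cos^2\psi_L\Big(1-\sum_{\ell<L}\sin^2(\gamma+\psi_\ell)\Big).
\end{equation}
Then $c>0$. For all $N$, $L$, $T$ and every $\tau>0$, sequential CSM satisfies $|g'|\le U+R$ and
\begin{equation}\label{eq:finite}
\frac{\E|g'|^2}{U^2}\ge c\,\Prob\Big\{\max_\ell\tau_\ell\le\tau\Big\}-4\sqrt{\frac{L\tau}{T}}-\frac{2R_L}{U}.
\end{equation}
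Consequently, under A1 and A2,
\begin{equation}\label{eq:law}
\E\left[\frac{\mathrm{SNR}}{\mathrm{SNR}_0}\right]=\frac{\prod_{\ell=1}^L\delta_\ell^2}{|h_0|^2}\cdot\Theta(N^{2L})
\end{equation}
whenever $T=\omega(N^2L)$. This includes the sample size $T=\Omega(N^2(\log(NL))^3+N^2L\log(NL))$ of \cite{Xu}.
\end{theorem}

The case $L=2$ contains the double-IRS result \cite[Theorem 1]{Xu}. The proof rests on the next lemma, which involves no probability.

\begin{lemma}\label{lem:power}
Assume D1--D3. Take any decisions $\theta'_{\ell,m}$ for which every $d_\ell b_{\ell,m}$ is nonzero, and let $\epsilon_\ell=\sum_mp_{\ell,m}e_{\ell,m}$. Then
\begin{equation}
\frac{|g'|^2}{U^2}\ge c-2\sum_{\ell=1}^L\epsilon_\ell-\frac{2R_L}{U}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
We use twice that, for $x\in[0,1]$ and $y,e\ge0$,
\begin{equation}\label{eq:square}
y\ge x-e\quad\Longrightarrow\quad y^2\ge x^2-2e .
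\end{equation}
Define
\[
S_i=\sum_{n=1}^Nu^{(i)}_ne^{j\theta'_{i,n}},\qquad\rho_\ell=\prod_{i\le\ell}\frac{|S_i|}{U_i}\in[0,1],
\]
with $\rho_0=1$. By D1,
\begin{equation}\label{eq:split}
\big|b_{\ell,m}-w_\ell u^{(\ell)}_m\big|\le\sum_{\mathbf n\in\mathcal A^{(\ell)}_m}|h_{\mathbf n}|,
\end{equation}
where $w_\ell=\prod_{i<\ell}S_i\prod_{i>\ell}\sum_nu^{(i)}_n$. We claim that, for $\ell<L$,
\begin{equation}\label{eq:step}
\boxed{\;\rho_\ell^2\ge\rho_{\ell-1}^2-\sin^2(\gamma+\psi_\ell)-2\epsilon_\ell.\;}
\end{equation}

Write $\rho=\rho_{\ell-1}$ and $\psi=\psi_\ell$. The claim is trivial unless $\rho>\sin(\gamma+\psi)$. In that case $\sin\gamma\le\sin(\gamma+\psi)\cos\psi<\rho\cos\psi$, so there is an angle $\gamma'\in[0,\pi/2-\psi)$ with $\rho\sin\gamma'=\sin\gamma$. Since $\rho\le1$, we also have $\rho\cos\gamma'\le\cos\gamma$, and therefore
\begin{equation}\label{eq:addition}
\rho\sin(\gamma'+\psi)\le\sin(\gamma+\psi).
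\end{equation}

By \eqref{eq:D3} and \eqref{eq:split}, the nonzero number $b_{\ell,m}$ lies in the disc with center $w_\ell u^{(\ell)}_m$ and radius $|w_\ell u^{(\ell)}_m|\sin\gamma'$. So $w_\ell\ne0$, and the angle between $b_{\ell,m}$ and the center is at most $\gamma'$. Thus the $m$th term of $w_\ell S_\ell$ makes an angle of at most $\gamma'+\psi+e_{\ell,m}$ with $d_\ell$. The cosine of that angle is at least $\cos(\gamma'+\psi)-e_{\ell,m}$. Projecting $w_\ell S_\ell$ onto $d_\ell$ gives
\[
\rho_\ell=\rho\,|S_\ell|/U_\ell\ge\rho\cos(\gamma'+\psi)-\epsilon_\ell .
\]
Squaring by \eqref{eq:square} and using \eqref{eq:addition} proves \eqref{eq:step}.

At the last stage, project $g'$ onto $d_L$. By \eqref{eq:split} and $|w_Lu^{(L)}_m|=\rho_{L-1}Up_{L,m}$,
\begin{align*}
|g'|&\ge\sum_m|b_{L,m}|\cos\beta_{L,m}\\
&\ge\rho_{L-1}U\sum_mp_{L,m}\cos\beta_{L,m}-R_L\\
&\ge U(\rho_{L-1}\cos\psi_L-\epsilon_L)-R_L .
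\end{align*}
Divide by $U$, square by \eqref{eq:square}, and bound $\rho_{L-1}^2$ by summing \eqref{eq:step} over $\ell<L$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
The bound $|g'|\le U+R$ is the triangle inequality. For $a,b\ge0$ with $a+b\le\pi/2$,
\[
\sin^2(a+b)-\sin^2a-\sin^2b=2\sin a\sin b\cos(a+b)\ge0 .
\]
Hence $c\ge\cos^2\psi_L\cos^2\big(\sum_{\ell<L}(\gamma+\psi_\ell)\big)>0$.

By Lemma \ref{lem:power}, every run satisfies
\[
\frac{|g'|^2}{U^2}\ge c\,\mathbf 1\Big\{\max_\ell\tau_\ell\le\tau\Big\}-2\sum_\ell\epsilon_\ell\mathbf 1\{\tau_\ell\le\tau\}-\frac{2R_L}{U},
\]
since the right side is nonpositive when the first indicator is zero. Given the earlier stages, Lemma \ref{lem:csm} bounds the mean of $\epsilon_\ell$ by $2\sqrt{\tau_\ell/(K_\ell T)}$. By D2 we have $\sum_{\ell\le L}1/K_\ell<1$, so $\sum_\ell K_\ell^{-1/2}\le\sqrt L$. Taking expectations gives \eqref{eq:finite}.

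Now let $\tau=CN^2$. Under A1, A2 and $T=\omega(N^2L)$, we obtain $c-o(1)\le\E|g'|^2/U^2\le O(1)$. This is \eqref{eq:law}, because $U=N^L\prod_\ell\delta_\ell$. If $L$ grows with $N$, then $c$ stays bounded away from zero by Appendix A.
\end{IEEEproof}

\subsection{Comments on Theorem \ref{thm:main}}

\emph{Condition A1.} The proof in \cite{Xu} discards the short paths by counting them, which presumes that each has magnitude $O(\prod_\ell\delta_\ell)$. Together with the hypothesis $L=o(N)$ made there, this gives
\[
R_L\le R=O\big(U((1+1/N)^L-1)\big)=o(U),
\]
so A1 holds. We need $L=o(N)$ nowhere else. Some such condition is necessary, since D1--D3 say nothing about the channels $h_{0,\ldots,0,m}$.

\emph{Condition A2.} At every stage, \cite{Xu} applies a tail bound that becomes small once $T$ exceeds $N^2$ by logarithmic factors. The channel-dependent coefficients of that bound, including the base $\alpha<1$ of its exponential term, are treated as constants. Condition A2 is an explicit condition that plays this role. To interpret it, note that the two best values of $\mu(\varphi)$ differ by $O(P|db_m|/K^2)$, while each is estimated from about $T/K$ samples. The ratio $K^5V/(P|db_m|)^2$ that underlies \eqref{eq:tau} is thus the natural sample scale for telling them apart. Unlike exact recovery of the best phase shift, A2 permits ties.

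For a concrete case, let $|X|^2=P$ and set $b_0=d$. When $K\ge3$, the variables $e^{j(\theta_m-\theta_n)}$ with distinct $m,n\in[0:N]$ are orthonormal. It follows that
\[
V\le P^2(2|d|^2\nu+\nu^2),\qquad\nu=\sum_{m=1}^N|b_m|^2+\sigma^2/P .
\]
So, for fixed $K$, a stage has $\tau_\ell=O(N^2)$ if all $|b_m|$ with $m\ge1$ are of one order $b$, $|d|=\Omega(b)$, and $\sigma^2/P=O(Nb^2)$.

\begin{remark}[The Tail Bound as Hypothesis]
One may instead read \cite{Xu} as assuming that its quoted tail bound holds with uniform constants. That reading is covered too. It gives $\epsilon_1=\cdots=\epsilon_L=0$ with probability $1-o(1)$, and then Lemma \ref{lem:power} and A1 yield \eqref{eq:law} without A2.
\end{remark}

\begin{example}[Condition A2 cannot be dropped]
Let $L=2$, $K_1=K_2=4$ and $\gamma=0$. Take $h_{0,0}=1$, $h_{n,0}=h_{0,n}=0$, $u^{(1)}_n=1$ and $u^{(2)}_n=e^{jn\xi}$ for $n\in[1:N]$. Conditions D1--D3 and A1 hold, and $\delta_1=\delta_2=1$. Fix any $T=T(N)$.

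If $\xi=2\pi/N$, every $b_{1,m}$ vanishes, so the powers measured in stage 1 are independent of the sampled phase shifts. Given these powers, the $N$ decisions are independent and uniform. Hence $\E|S_1|^2=N$.

Because the noise is Gaussian, the law of the samples is continuous in $\xi$ in total variation. We can therefore choose $\xi$ near $2\pi/N$ with $\sum_nu^{(2)}_n\ne0$ and $\E|S_1|^2\le2N$. Condition D3 then also holds in the ratio form used in \cite{Xu}. But $g'=1+S_1S_2$ and $|S_2|\le N$, so $\E|g'|^2\le2+4N^3$. The boost is not $\Theta(N^4)$.
\end{example}

\begin{remark}[Coarser Phase Shifts]
For fixed $L$, the proof of \eqref{eq:law} needs only $K_L\ge3$, $\gamma+\psi_\ell<\pi/2$ for each $\ell<L$, and $c>0$, in place of the two sum constraints in D2 and D3. With a common resolution $K$ and small enough $\gamma$, it suffices that $K>\pi\sqrt{L-1}$. Condition D2 asks for $K>2(L-1)$.
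\end{remark}

\section{Conclusion}\label{sec:conclusion}

The $\Theta(N^{2L})$ boost of sequential CSM follows from one inequality for each IRS and one variance bound for each RE. The losses of the successive stages add when they are measured in normalized power, so only the mean phase error has to be controlled. The same argument gives the finite-sample bound \eqref{eq:finite}, which applies to every channel satisfying D1--D3.

\section*{Appendix A: The Constant $c$ for Growing $L$}

This appendix is needed only when $L\to\infty$. In that case D3 forces $\gamma\to0$. Since
\[
\sin^2(\gamma+\psi)-\sin^2\psi=\sin\gamma\sin(\gamma+2\psi)\le2\gamma(\gamma+\psi),
\]
we have $\sum_{\ell<L}\sin^2(\gamma+\psi_\ell)\le s+\pi\gamma$, where $s=\sum_{\ell<L}\sin^2\psi_\ell$.

The function $f(K)=K\sin^2(\pi/K)$ decreases for $K\ge3$, and $s=\sum_{\ell<L}f(K_\ell)/K_\ell$. By D2, there are three cases for $K_1,\ldots,K_{L-1}$.
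\begin{itemize}
\item One equals $3$. The others are at least $7$, and $s\le3/4+f(7)/6$.
\item One equals $4$. The others are at least $5$, and $s\le1/2+f(5)/4$.
\item All are at least $5$, and $s\le f(5)/2$.
\end{itemize}
In each case $s<0.97$. As $\cos^2\psi_L\ge1/4$, we get $c\ge(0.03-\pi\gamma)/4$, which is bounded away from zero for large $L$.

\end{document}
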